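\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Embedding trees of arbitrary maximum degree in random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of average degree $d$, and let $T$ be a tree with at most $(1-c)d$ vertices and maximum degree $\Delta$. We show that if each edge of $G$ is kept independently with probability $p\ge K\Delta/d$, where $K$ depends only on $c$, then the resulting graph contains $T$ with high probability. This proves a conjecture of Christoph, M\"uyesser, and Wigderson. There is no restriction on the density of $G$ or on the growth of $\Delta$, and the dependence of $p$ on $\Delta$ and $d$ is optimal.

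One case of the proof resembles Pokrovskiy's approach of reducing a sparse problem to a subgraph with an $O(|T|)$-sized cover, and applying regularity there. We prove a local reduction of this kind which remains useful for trees of linear maximum degree.
\end{abstract}

\section{Introduction}
A natural test for an extremal theorem is whether its conclusion survives when most edges of the host graph are deleted at random. Write $G_p$ for the subgraph of $G$ in which each edge is kept independently with probability $p$. We apply this test to the Erd\H{o}s--S\'os Conjecture, which recently became a theorem through a proof found by GPT-6 Astra.

\begin{theorem}[Erd\H{o}s--S\'os Theorem, see \cite{RS,Wood}]\label{thm:ES}
Every graph of average degree greater than $k-2$ contains every $k$-vertex tree.
\end{theorem}

Christoph, M\"uyesser, and Wigderson predicted that, after giving up a small fraction of the order of the tree, one only needs to keep enough edges to accommodate its degrees.

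\begin{conjecture}[{\cite[Conjecture 9.1]{CMW}}]\label{conj}
For every $c>0$ and all sufficiently large $K$ the following holds. Let $G$ be an $n$-vertex graph of average degree $d$, let $T$ be a tree on $(1-c)d$ vertices with $\Delta(T)\le\Delta$, and let $p\ge K\Delta/d$. Then $G_p$ contains $T$ with probability tending to $1$ as $n\to\infty$.
\end{conjecture}

The order of magnitude $\Delta/d$ is needed even for $G=K_{d+1}$. Indeed, for $d/2\le k\le d$ and $2\le\Delta<k$, there is a $k$-vertex caterpillar of maximum degree at most $\Delta$ whose edges are covered by at most $3k/\Delta$ vertices. The probability that some set of this size touches $k-1$ edges of $G_p$ is at most $2^{d+1}(O(pd/\Delta))^{k-1}$. This tends to zero when $pd/\Delta$ is a small constant.

Several cases of the conjecture are known. For complete $G$ and fixed $\Delta$, Alon, Krivelevich, and Sudakov~\cite{AKS} showed that $p=O(1/d)$ suffices, and later work gives the linear dependence on $\Delta$ for complete $G$ (see \cite{BCPS,Mont}). For hosts of \emph{minimum} degree $d$, long paths and cycles were found by Krivelevich, Lee, and Sudakov~\cite{KLS} and by Riordan~\cite{Rio}. Christoph, M\"uyesser, and Wigderson~\cite{CMW} found long cycles under the average degree condition, which settles the conjecture for paths. The closest work on general trees is that of Mirabi~\cite{Mir}, which treats fixed $\Delta$ in dense hosts. It leaves the conjectured dependence on $\Delta$ open even when $n=O(d)$ \cite[Question~4.3]{Mir}. We prove the full conjecture.

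\begin{theorem}\label{thm:main}
For every $c>0$ there is a $K$ such that the following holds. Let $G$ be an $n$-vertex graph of average degree $d$, and let $T$ be a tree with $|T|\le(1-c)d$ and $\Delta(T)\le\Delta$. If $p\ge\min(1,K\Delta/d)$, then $G_p$ contains $T$ with probability $1-o(1)$. The error tends to zero as $n\to\infty$ at a rate depending only on $c$.
\end{theorem}

As in the conjecture, $T$ is fixed before $G_p$ is sampled. We do not show that one sample contains all such trees at once.

One case of our proof resembles the work of Pokrovskiy~\cite{Hyper,Notes}. His hyperstability theorem~\cite{Hyper} says that a graph with no copy of a bounded degree $k$-vertex tree is close to one whose components have covers of order $O(k)$. The idea of~\cite{Notes} is that such a cover is a substitute for density: it leads to a subgraph on $O(k)$ vertices, where the tree is embedded using regularity and a fractional matching. We cannot quote the hyperstability theorem, since our $G$ does contain $T$ and our $\Delta$ may be linear in $k$. Instead, we look for a single small cover in the second neighbourhood of a typical vertex, and describe the two ways in which this can fail.

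For sets of vertices $R,S$, write $\delta(R,S)=\min_{v\in R}|N(v)\cap S|$.

\begin{theorem}[Structure theorem]\label{thm:structure}
For every $\eps\in(0,1/2]$ there is a $\xi\in(0,1/2]$ such that, for large $k$, every graph of average degree at least $(1+\eps)k$ contains one of the following.
\begin{enumerate}[(i)]
\item Sets $H,S,S'$ of order at most $k/\xi$ with $|H|\ge\xi k$, $\delta(H,S)\ge(1+\xi)k$, and $\delta(S,S')\ge(1+\xi)k/2$.
\item Disjoint non-empty sets $X,Y$ with $\delta(X,Y)\ge2k$ and $\delta(Y,X)\ge(1+\xi)k/2$.
\item Disjoint non-empty sets $X,Y,Z,D$ with $\delta(X,Y),\delta(Y,X)\ge\xi k$ and $\delta(X\cup D,D)\ge(1+\xi)k/2$, such that for every set $U$ with $|U|\le2k$ there are $X_U\subseteq X$ and $Z_1,Z_2\subseteq Z\setminus U$ satisfying
\[
\delta(Y,X_U),\ \delta(X_U,Z_2),\ \delta(Z_2,Z_1),\ \delta(Z_1,Z_2),\ \delta(Z_2,X)\ \ge\ \xi k.
\]
\end{enumerate}
\end{theorem}

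In (i), the set $S$ is an $O(k)$-sized cover of all the edges that we will use. Structure (ii) resembles the bipartite near-extremal graph in~\cite{Notes}. In (iii), one can escape any $2k$ vertices in two steps from $Y$, and later return. Each structure is enough for finding the tree in $G_p$.

\begin{theorem}[Case analysis]\label{thm:cases}
For every $\xi\in(0,1/2]$ there is a $K$ such that the following holds. Suppose that $G$ contains one of the structures (i)--(iii). Let $T$ be a $k$-vertex tree with $\Delta(T)\le\Delta$, and let $K\Delta/k\le p\le1$. Then $G_p$ contains $T$ with probability $1-o(1)$ as $k\to\infty$, at a rate depending only on $\xi$.
\end{theorem}

Several ingredients have earlier origins. The degree conditions in (i) are those of Rozho\v{n}'s local approach to the dense Erd\H{o}s--S\'os problem~\cite{Roz}; see also Besomi, Pavez-Sign\'e, and Stein~\cite{BPS}. The gap in the degree sequence, the way we cut the tree, and the avoidance property in (iii) are adapted from the method of Ajtai, Koml\'os, Simonovits, and Szemer\'edi, as developed in~\cite{HKPSSS}. To pass from $G$ to $G_p$ we use an algorithm which sometimes undoes part of its embedding. Undoing steps is familiar from depth-first search~\cite{KLS} and from embeddings in expanders~\cite{DKN}. We do it in breadth-first order, which keeps the discarded subtrees small and avoids any union bound over $V(G)$.

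\section{Preliminary lemmas}
We write $a\gg b$ when $b$ is positive and sufficiently small in terms of $a$. Until Section~\ref{sec:proof}, $k$ is large in terms of all constants, and asymptotic notation refers to $k\to\infty$. The positive integer $\Delta$ is \emph{not} treated as a constant.

The first fact limits the damage caused by deleting vertices from a roughly regular graph.

\begin{fact}\label{fact:core}
Let $F$ be a graph with all degrees in $[a,b]$, where $a>0$, and let $U\subseteq V(F)$. There is a set $U'\supseteq U$ with $|U'|\le3b|U|/a$ such that every vertex of $F\setminus U'$ has degree at least $a/4$ in $F\setminus U'$.
\end{fact}
\begin{proof}
Delete $U$, and then repeatedly delete vertices of degree less than $a/4$. Let $R$ be the set deleted in the second stage. Each vertex of $R$ has at least $3a/4$ neighbours deleted before it, while $R$ spans at most $a|R|/4$ edges. Hence $3a|R|/4\le b|U|+a|R|/4$, and $U'=U\cup R$ works.
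\end{proof}

\subsection{Dividing the tree}
All trees are rooted. Given a set $W\subseteq V(T)$ containing the root, we call its elements \emph{seeds} and the components of $T\setminus W$ \emph{pieces}. A piece \emph{hangs from} the parent of its top vertex.

\begin{lemma}\label{lem:seeds}
Let $T$ be a $k$-vertex tree and $0<\beta\le1/2$. For either way of naming its colour classes $T_1,T_2$, there is a set $W$ of at most $12\beta^{-2}$ seeds such that:
\begin{enumerate}[(W1)]
\item Every piece has at most $\beta k$ vertices.
\item Every seed whose parent is in a piece belongs to $T_1$.
\item No seed lies below a piece which hangs from $T_1$.
\end{enumerate}
For at least one of the two namings we can also ensure:
\begin{enumerate}
\item[(W4)] The pieces hanging from $T_1$ have at most $k/2$ vertices in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeatedly choose a lowest vertex whose remaining subtree has more than $\beta k$ vertices, and delete that subtree. The chosen vertices and the root form a set $W_0$ with $|W_0|\le2/\beta$ which satisfies (W1). Let $J$ be the subtree consisting of $W_0$ and all its ancestors. Form $W_1$ by adding to $W_0$ the parents of vertices in $W_0\cap T_2$. Form $W$ by adding to $W_1$ the children in $J$ of vertices in $W_1\cap T_1$. Then (W1)--(W3) hold, and $|W|\le2|W_0|(1+|W_0|)\le12\beta^{-2}$.

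Every vertex of a piece hanging from $T_1$ is outside $J$, and its nearest ancestor in $J$ lies in $T_1$. Since $J$ does not depend on the naming, for one naming at most $k/2$ vertices have this property.
\end{proof}

When $\Delta$ is small we need to look some distance below each seed. If $\Delta\ge\log k$, set $h=0$ and $W^*=W$. Otherwise set $h=\lceil\log\log k\rceil$, and form $W^*$ by taking all vertices between $0$ and $h$ levels below a seed, and adding the children of those which lie in $T_1$. A \emph{gate} is a vertex outside $W^*$ whose parent is in $W^*$. A piece is \emph{special} if $h=0$ and it hangs from $T_1$. Provided that $\Delta\le\beta^3k/24$, we have the following.
\begin{enumerate}[(P1)]
\item At most $\beta k$ vertices are gates or belong to $W^*$.
\item If a vertex of $W^*$ has a parent outside $W^*$, then it lies in $T_1$, and its parent lies in a non-special piece.
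\item Every gate lies in $T_1$, except for the top vertices of special pieces.
\end{enumerate}
The count in (P1) is at most $|W|(\Delta+1)$ if $h=0$, and at most $|W|(\Delta+1)^{h+2}=k^{o(1)}$ otherwise. A vertex as in (P2) must be a seed, so (W2) and (W3) apply. Property (P3) follows from the definition of $W^*$.

\subsection{Embedding with discarded vertices}
Fix $T$ and $W$ as above, and an integer $\lambda$. List the pieces and the single seeds as $P_1,\dots,P_N$, so that $P_1$ is the root and every other part comes after the part containing the parent of its top vertex. Let $P_i^+$ consist of the vertices between $0$ and $h$ levels below a vertex of $P_i$. Note that $P_i^+\setminus P_i\subseteq W^*$. Also fix an ordering of $V(T)$ by non-decreasing depth.

Our algorithm maintains an embedding into $G$ of a subtree of $T$. The image of a vertex is called its \emph{host}. A vertex of $G$ is \emph{touched} if it has ever been a host. Each vertex of $T$ has a \emph{target} set from which its hosts are taken. Vertices of $W^*\cap T_1$ and $W^*\cap T_2$ have fixed targets $X$ and $Y$ respectively. The targets for $P_i\setminus W^*$ are chosen at the start of round $i$.

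In round $i$, for $i=1,\dots,N$, we repeat the following until all of $P_i^+$ is embedded. Let $t$ be the first vertex of $P_i^+$ with no host, and take a \emph{step at $t$}:
\begin{itemize}
\item If $t$ is the root of $T$, give it any untouched host in its target. Otherwise let $u$ be the host of the parent of $t$, and do one of the following.
\item If $u$ has made fewer than $\lambda$ requests, it makes a \emph{request}. The \emph{candidates} are the untouched neighbours of $u$ in the target of $t$. The request either fails, or makes one candidate the host of $t$.
\item If $u$ has already made $\lambda$ requests, it \emph{dies}. The parent of $t$ and all its descendants lose their hosts, and these vertices of $G$ become \emph{wasted}.
\end{itemize}
The algorithm \emph{aborts} if more than $\beta k$ vertices have been wasted. It also aborts if, in a round $i\ge2$, the host of the top vertex of $P_i$ or of its parent dies. In particular, at most $2k$ vertices are ever touched, and the algorithm terminates.

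\begin{definition}
A choice of $X,Y$, together with a rule for choosing the other targets, is a \emph{safe strategy} if $|X|,|Y|>\beta k$ and every request has at least $\beta k$ candidates, whatever the value of $\lambda$ and the results of the earlier requests.
\end{definition}

The next lemma is the only place where we analyse $G_p$ for large $k$.

\begin{lemma}\label{lem:random}
Let $\beta\gg K^{-1}$ and $K\Delta/k\le p\le1$. If there is a safe strategy, then $G_p$ contains $T$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Choose an integer $M$ with $\beta\gg M^{-1}\gg K^{-1}$, and put $\lambda=M\Delta$ and $\theta=2^{-\lambda}$. For every $\Delta\ge1$ we then have
\begin{equation}\label{eq:theta}
\lambda2^\lambda5^{\Delta-\lambda}\le\theta
\qquad\text{and}\qquad
(\Delta+1)\sqrt\theta\le\beta/10.
\end{equation}
For each ordered edge $(u,v)$ of $G$ and each $j\in[\lambda]$, declare $(u,v,j)$ open independently with probability $p/2\lambda$. We can couple this with $G_p$ so that every open triple gives an edge of $G_p$. At the $j$th request of $u$, look for a candidate $v$ with $(u,v,j)$ open. These triples have not been examined before, so one is open with conditional probability at least $1-e^{-\beta K/2M}\ge0.9$. By ignoring some successes, we make this probability exactly $0.9$. It remains to show that the algorithm aborts with probability $o(1)$.

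Suppose that $h=0$. The first host to die has at least $\lambda-\Delta$ failed requests. So the probability that any host dies is at most $k2^\lambda10^{\Delta-\lambda}\le k\theta=o(1)$, using $\Delta\ge\log k$. From now on assume that $h>0$.

Whether the algorithm aborts depends only on which requests succeed, so we may decide this in advance. Give the successive hosts of the root the labels $(1),(2),\dots$. If a host has label $\ell$, give its $j$th request, and the host this request may create, the label $(\ell,j)$. Attach to each label an independent coin with success probability $0.9$.

For $t\in P_i$, let $T(t)$ consist of $t$ and its descendants in $P_i^+$. The \emph{run} of a host $u$ of $t$ is the following experiment. Start with only $t$ embedded. Using the coins whose labels extend that of $u$, keep taking a step at the first unembedded vertex of $T(t)$, until $T(t)$ is embedded or $u$ dies. The run \emph{dies at depth $r$} if $u$ dies and the deepest step was $r$ levels below $t$.

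For $j<i$, the descendants of $t$ in $P_j^+$ form an initial segment of $T(t)$. Therefore the actual steps below $t$ during the lifetime of $u$, up to the end of round $i$, form an initial segment of the run of $u$. After round $i$, the host of $t$ cannot die.

\begin{claim}\label{claim:depth}
Conditional on the history up to the creation of a host, its run dies at depth $r\ge1$ with probability at most $\theta^r$.
\end{claim}
\begin{proof}
We prove this for runs on arbitrary rooted trees of maximum degree at most $\Delta$, by induction on the height. Let $u$ be the host of the root. Call a request of $u$ \emph{bad} if it fails, or creates a host whose run on the corresponding subtree dies. Condition on all coins belonging to the first $j-1$ requests of $u$ and their descendants. This determines whether the $j$th request is made, and for which child. By induction, that request is bad with probability at most $0.1+\sum_{s\ge1}\theta^s\le1/5$, and it creates a host whose run dies at depth $s$ with probability at most $\theta^s$.

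If $u$ dies, then at least $\lambda-\Delta+1$ of its requests are bad. With \eqref{eq:theta}, this proves the case $r=1$.

Suppose that the run dies at depth $r\ge2$. Consider the last step at depth $r$, and let $t'$ be the child of the root above it. Just before this step, all vertices of depth less than $r$ are embedded. So all later steps are below $t'$, until the host of $t'$ dies. This must happen before $u$ dies, and the run of that host then dies at depth $r-1$. Choosing the request which created it, and $\lambda-\Delta$ other bad requests, bounds the probability by $\lambda2^\lambda5^{\Delta-\lambda}\theta^{r-1}\le\theta^r$.
\end{proof}

We first bound the waste. Let $D_r$ count the hosts whose runs die at depth $r$, so that at most $\sum_r(\Delta+1)^rD_r$ vertices are wasted. Whether a host contributes to $D_r$ depends only on the coins extending its label by between $1$ and $r$ entries. Consider the hosts of vertices whose depth in $T$ has a fixed residue modulo $r$. Their sets of coins are disjoint, and each is unexamined when its host is created. Reveal each set at that moment. The indicators of dying at depth $r$, minus their conditional expectations, then sum to a martingale of variance at most $2k\theta^r$. Summing over the residues gives
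\[
\Exp\max(D_r-2k\theta^r,0)\le r\sqrt{2k\theta^r}.
\]
By \eqref{eq:theta}, we have $2k\sum_r(\Delta+1)^r\theta^r\le\beta k/2$ and $\sum_r(\Delta+1)^rr\sqrt{2k\theta^r}=O(\sqrt k)$. By Markov's inequality, the waste exceeds $\beta k$ with probability $o(1)$.

Next, let $\mu$ be the maximum, over $t\in V(T)$, of the expected number of hosts created for $t$. A host of $t$ is only removed when, for some $j\ge0$, a host of the ancestor $j$ levels above $t$ dies. The run of that host dies at depth at least $\max(j,1)$. Hence
\[
\mu\le1+\mu\sum_{j\ge0}2\theta^{\max(j,1)}\le1+\mu/2,
\]
and so $\mu\le2$. At the start of a round $i\ge2$, the top vertex of $P_i$ and the $h-1$ levels below it are embedded. Thus the second kind of abort requires a host of some top vertex to have a run which dies at depth at least $h$. Since $N\le|W|(\Delta+1)$, this has probability at most $2\mu N\theta^h\le4|W|2^{-h}=o(1)$.
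\end{proof}

\section{Structural analysis}
In this section we prove Theorem~\ref{thm:structure}. Pass to a minimal non-empty subgraph $G$ of average degree at least $(1+\eps)k$, and let $n=|G|$. By minimality, for every $R\subseteq V(G)$,
\begin{equation}\label{eq:minimal}
\text{$R$ spans at most $k|R|$ edges and touches at least $(1+\eps)k|R|/2$ edges.}
\end{equation}
In particular, $\delta(G)\ge(1+\eps)k/2$ and $kn/2\le e(G)\le kn$.

Let $(x,y)$ be a uniformly random ordered edge, and let $z$ be a uniformly random neighbour of $x$. Then $(x,z)$ is also a uniformly random ordered edge, and $x,y,z$ have the same distribution. Set $\sigma=\eps/100$, $\alpha=\sigma^3/10$, and $\gamma=\alpha\sigma^4/8$. Given $\Omega\ge1$, define
\[
\gamma'=\frac{\alpha\gamma}{\Omega},\qquad
\eta=\frac{\gamma\gamma'}{24\Omega},\qquad
\Omega'=\frac{\Omega}{\alpha\eta}.
\]
Start with $\Omega=8/\alpha^2$ and repeatedly replace $\Omega$ by $\Omega'$. One of the first $\lceil1/\alpha\rceil$ values satisfies
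\begin{equation}\label{eq:gap}
\Prob(\Omega k<d(x)\le\Omega'k)\le\alpha.
\end{equation}
Fix this value. As it is bounded in terms of $\eps$, we can choose $\xi=\xi(\eps)$ much smaller than all of $\alpha,\gamma',\eta,1/\Omega'$.

Call a vertex \emph{low} if its degree is at most $\Omega k$. At most $2n/\Omega\le\alpha^2n/4$ vertices are not low. Let $L_0$ be the set of low vertices with fewer than $\alpha k$ low neighbours, and $L_1$ the set of other low vertices. For low $v$, put
\[
U_v=\{w:\Prob(y=v,\ z=w)>\eta/kn\},
\]
and put $U_v=\emptyset$ otherwise. Since $\Prob(y=v)\le\Omega/n$ for low $v$, we always have $|U_v|\le\Omega k/\eta$. We will find the small cover inside one of these sets, unless $L_0$ or
\[
q=\Prob(y,z\in L_1\text{ and }z\notin U_y)
\]
is large. Theorem~\ref{thm:structure} follows from the next three lemmas.

\begin{lemma}
If $|L_0|<\alpha n$ and $q<\alpha$, then $G$ contains structure (i).
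\end{lemma}
\begin{proof}
Let $R=V(G)\setminus L_1$, so $|R|\le2\alpha n$. By \eqref{eq:minimal}, $\Prob(x,y\in R)=\Prob(x,z\in R)\le4\alpha$. Given $x,y$ with $d(x)>\Omega'k$, the probability that $z\in U_y$ is at most $\alpha$. Hence $\Prob(d(x)>\Omega'k)\le8\alpha+q+\alpha\le10\alpha$. The definition of $L_0$ gives $\Prob(x\in L_0)\le\Prob(x,y\in R)+\alpha\le5\alpha$. Together with \eqref{eq:gap}, these show that $\Prob(x\in R)\le16\alpha$. Therefore
\[
\Prob(z\notin U_y)\le\Prob(y\in R)+\Prob(z\in R)+q\le33\alpha.
\]

Call an ordered edge $(v,w)$ \emph{good} if at most $\sigma d(w)$ neighbours of $w$ are outside $U_v$. Call $v$ \emph{good} if $(v,w)$ is good for all but at most $\sigma d(v)$ neighbours $w$. By Markov's inequality, $(y,x)$ fails to be good with probability at most $33\alpha/\sigma$. Applying it again, $y$ (and so also $x$) fails to be good with probability at most $33\alpha/\sigma^2$. These sum to at most $\eps/8$. Also
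\[
\Prob\big(d(x)\ge(1+\eps/2)k\big)\ge1-\frac{1+\eps/2}{1+\eps}\ge\eps/4.
\]
So some vertex $v$ has a set $H$ of at least $\eps d(v)/8\ge\eps k/16$ neighbours $a$ such that $(v,a)$ is good, $a$ is good, and $d(a)\ge(1+\eps/2)k$. As $U_v\ne\emptyset$, the vertex $v$ is low, and $|H|\le\Omega k$.

For $a\in H$, let $N_a$ be the set of its neighbours $w\in U_v$ for which $(a,w)$ is good. Then $|N_a|\ge(1-2\sigma)d(a)$. Take a maximal sequence $a_1,\dots,a_m\in H$ in which each $N_{a_i}$ has at least $\sigma k$ vertices outside the earlier sets. Since all these sets lie in $U_v$, we have $m\le\Omega/\eta\sigma$. So $S=\bigcup N_{a_i}$ and $S'=\bigcup U_{a_i}$ have order at most $k/\xi$. By maximality, $\delta(H,S)\ge(1-2\sigma)(1+\eps/2)k-\sigma k\ge(1+\xi)k$. By the definition of a good edge, $\delta(S,S')\ge(1-\sigma)\delta(G)\ge(1+\xi)k/2$.
\end{proof}

\begin{lemma}
If $|L_0|\ge\alpha n$, then $G$ contains structure (ii).
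\end{lemma}
\begin{proof}
Start with $Y=L_0$ and with $X$ the set of vertices which are not low. Repeatedly delete any vertex of $X$ with fewer than $2k$ neighbours in $Y$, and any vertex of $Y$ which has lost more than $\alpha k$ of its neighbours in $X$. Deletions of the first kind remove at most $2k\cdot\alpha^2n/4$ edges between $X$ and $Y$. So there are at most $\alpha n/2$ deletions of the second kind. At the end $Y\ne\emptyset$, $\delta(X,Y)\ge2k$, and $\delta(Y,X)\ge\delta(G)-2\alpha k\ge(1+\xi)k/2$.
\end{proof}

\begin{lemma}
If $q\ge\alpha$, then $G$ contains structure (iii).
\end{lemma}
\begin{proof}
We first set aside $D$. Independently place each vertex in one of $V_0,V_1,\dots,V_4$, with probabilities $1-4\sigma,\sigma,\dots,\sigma$. Write $\vol(R)=\sum_{v\in R}d(v)$. Let $Q$ be the set of vertices $v$ with more than $5\sigma d(v)$ neighbours outside $V_0$. By Chernoff's bound, $\Exp\vol(Q)=o(kn)$.

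Repeatedly delete vertices of degree less than $(1+\eps/2)k/2$ from $G[V_0]$. Let $R$ be the deleted set and $D=V_0\setminus R$. At most $(1+\eps/2)k|R|/2$ edges of $G[V_0]$ touch $R$. Each vertex outside $Q$ has at most $6\sigma$ times as many neighbours outside $V_0$ as inside. So the number of edges of $G$ touching $R$ is at most
\[
(1+12\sigma)(1+\eps/2)k|R|/2+\vol(Q)\le(1+3\eps/4)k|R|/2+\vol(Q).
\]
Comparing with \eqref{eq:minimal} gives $k|R|\le8\vol(Q)/\eps$, and hence $\vol(R)=O(\vol(Q))$. A vertex $v\notin Q$ with at most $\sigma d(v)$ neighbours in $R$ has at least $(1-6\sigma)d(v)\ge(1+\eps/2)k/2$ neighbours in $D$. The other vertices have volume at most $\vol(Q)+\vol(R)/\sigma$, which has expectation $o(kn)$.

When $z\in L_1$, let $z'$ be a uniformly random low neighbour of $z$. Call an outcome $(y,x,z,z')$ a \emph{usable path} if it lies in $V_1\times V_2\times V_3\times V_4$, satisfies $y,z\in L_1$ and $z\notin U_y$, and has $|N(x)\cap D|\ge(1+\eps/2)k/2$. Two of the four vertices coincide with probability $O(1/k)$. So we can fix a partition for which the outcome is usable with probability at least $\alpha\sigma^4-o(1)\ge4\gamma$.

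Call the probability of a usable path its \emph{weight}. The total weight of usable paths is at most
\begin{itemize}
\item $1/kn$ for a given first edge, and also for a given middle edge;
\item $\Omega/\alpha kn$ for a given last edge;
\item $2/k^2n$ for given first and middle edges.
\end{itemize}
Repeatedly discard all paths through a vertex if their total weight is less than $\gamma/n$, and all paths with a given first edge if their total weight is less than $\gamma/kn$. This discards weight at most $2\gamma$, so some paths remain. Let $Y,X,\hat Z_2,\hat Z_1$ be the sets of their first, second, third, and fourth vertices, and put $Z=\hat Z_1\cup\hat Z_2$. The bounds above give
\[
\delta(X,Y),\ \delta(Y,X),\ \delta(\hat Z_2,X)\ge\gamma k
\qquad\text{and}\qquad
\delta(\hat Z_1,\hat Z_2),\ \delta(\hat Z_2,\hat Z_1)\ge\gamma'k.
\]
Also $X,Y,Z,D$ are disjoint and non-empty, and $\delta(X\cup D,D)\ge(1+\eps/2)k/2$.

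Now let $|U|\le2k$. All vertices of $Z$ are low. Apply Fact~\ref{fact:core} to the bipartite graph $G[\hat Z_1,\hat Z_2]$ and $U\cap Z$, to get a set $U'$ with $|U'|\le6\Omega k/\gamma'$. Put $Z_j=\hat Z_j\setminus U'$, and let $X_U$ consist of the vertices of $X$ with at least $\gamma k/4$ neighbours in $Z_2$. It only remains to bound $\delta(Y,X_U)$.

Fix $v\in Y$, and consider the remaining paths which start at $v$. Their third vertices lie outside $U_v$, so those with third vertex in $U'$ have weight at most $|U'|\eta/kn\le\gamma/4n$. If $vw$ is a first edge and $w\notin X_U$, then the paths through $vw$ with third vertex in $Z_2$ have weight at most $\gamma/2kn$. So at least half of the weight through $vw$ has its third vertex in $U'$. Consequently, the paths from $v$ through $X\setminus X_U$ have weight at most $\gamma/2n$. Those through $X_U$ have weight at least $\gamma/2n$, and so $v$ has at least $\gamma k/2$ neighbours in $X_U$.
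\end{proof}

\section{Case analysis}
Here we prove Theorem~\ref{thm:cases}. Let $\xi\gg\beta\gg K^{-1}$. Since $p\le1$ we have $\Delta\le k/K$, and so (P1)--(P3) apply. By Lemma~\ref{lem:random}, it is enough to give a safe strategy for each structure. Recall that at most $\beta k$ vertices are wasted at the time of any request.

\subsection{Unbalanced bipartite graphs}
\begin{lemma}
If $G$ contains structure (ii), then there is a safe strategy.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:seeds} with $|T_1|\le k/2$. Give all of $T_1$ the target $X$, and all of $T_2$ the target $Y$. At most $k/2+\beta k$ vertices of $X$ and at most $k+\beta k$ vertices of $Y$ are touched. So every request has at least $\xi k/2-\beta k\ge\beta k$ candidates.
\end{proof}

\subsection{Expanding graphs}
\begin{lemma}
If $G$ contains structure (iii), then there is a safe strategy.
\end{lemma}
\begin{proof}
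Apply Lemma~\ref{lem:seeds} with a naming for which (W4) holds, and use the sets $X,Y$ of (iii) as the fixed targets. All vertices of special pieces get the target $D$. For any other piece $P$, apply (iii) to the set $U$ of vertices touched before its round. The gates in $P$ get the target $X_U$. For $j=1,2$, the other vertices of $(P\setminus W^*)\cap T_j$ get the target $Z_j$.

A request with target $D$ is made by a vertex of $X\cup D$. By (W4), at most $k/2+\beta k$ vertices of $D$ are touched, so there are at least $\beta k$ candidates.

By (P2) and (P3), any other request goes from $X$ to $Y$, from $Y$ to $X$ or $X_U$, from $X_U$ or $Z_1$ to $Z_2$, or from $Z_2$ to $Z_1$ or $X$. In each case the requesting vertex has at least $\xi k$ neighbours in the target. By (P1), at most $2\beta k$ vertices of $X\cup Y$ are touched. The set $Z_1\cup Z_2$ is untouched at the start of the round, so by (W1) at most $2\beta k$ of its vertices are touched during the round. This leaves at least $\xi k-2\beta k\ge\beta k$ candidates.
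\end{proof}

\subsection{Graphs with a small cover}
A pair $(A,B)$ of disjoint sets is \emph{$\zeta$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ have $|A'|\ge\zeta|A|$ and $|B'|\ge\zeta|B|$, the densities of $(A',B')$ and $(A,B)$ differ by at most $\zeta$. We use the degree form of the Regularity Lemma, with a prescribed initial partition.

\begin{theorem}[Szemer\'edi, see \cite{KS}]\label{thm:reg}
For every $\zeta>0$ there is an $M_0$ such that the following holds. Let $\rho\in[0,1]$, and let $F$ be a sufficiently large graph whose vertices are partitioned into at most four sets. Then there are at most $M_0$ disjoint clusters of equal size, each inside one of these sets, covering all but $\zeta|F|$ vertices. Moreover, there is a subgraph $F'$ on their union such that the clusters are independent, each pair of clusters is either empty or $\zeta$-regular of density at least $\rho$, and $d_{F'}(v)\ge d_F(v)-(\rho+2\zeta)|F|$ for all $v\in V(F')$.
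\end{theorem}

The \emph{reduced graph} has the clusters as vertices and the non-empty pairs as edges. We will find a skewed fractional matching in it using the following lemma.

\begin{lemma}\label{lem:fractional}
Let $s>0$, and let $0\le k_1\le k_2$ with $k_1+k_2=k$. In a graph $R$, let $\mathcal N$ be a set of at least $s$ vertices, each of degree at least $s/2$. Then there is a probability distribution $\pi$ on the ordered edges $(C,C')$ with $C\in\mathcal N$ such that every vertex $E$ has
\[
k_2\pi(C=E)+k_1\pi(C'=E)\le k/s.
\]
\end{lemma}
\begin{proof}
Let $w$ be a non-negative weighting of $V(R)$ with total weight $1$. By the minimax theorem, it suffices to find one such edge with $k_2w(C)+k_1w(C')\le k/s$. Let $C$ have the least weight $a$ in $\mathcal N$, and let $C'$ have the least weight $b$ among the neighbours of $C$. If $b\le a$, then $k_2a+k_1b\le ka\le k/s$. If $b>a$, then summing the weights over $\mathcal N\cup N(C)$ gives $1\ge sa+(b-a)s/2=s(a+b)/2$. Hence $k_2a+k_1b\le k(a+b)/2\le k/s$.
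\end{proof}

\begin{lemma}
If $G$ contains structure (i), then there is a safe strategy.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:seeds} with $|T_1|\le|T_2|$. Put $\rho=\xi^2/100$ and $\kappa=\rho\xi/40$, and let $\xi\gg\zeta\gg M_0^{-1}\gg\beta$. The graph $F=G[H\cup S\cup S']$ has between $k$ and $3k/\xi$ vertices. Apply Theorem~\ref{thm:reg} to $F$, with the partition generated by $H$ and $S$. The clusters have size $m\ge k/2M_0$, and degrees drop by at most $\xi k/10$.

Since $|H|>\zeta|F|$, some cluster $A$ lies in $H$. Let $\mathcal N$ be the set of clusters in $S$ adjacent to $A$, and fix $B\in\mathcal N$. The degree conditions of (i) allow us to apply Lemma~\ref{lem:fractional} to the reduced graph, with $s=(1+\xi/2)k/m$ and $k_j=|T_j|$. Let $\pi$ be the resulting distribution.

Say that a vertex \emph{sees} a set if it has at least $\kappa m$ neighbours in it. By regularity:
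\begin{itemize}
\item[$(*)$] If $E,E'$ are adjacent clusters, then any subset of $E'$ of size at least $\xi m/20$ is seen by all but at most $\zeta m$ vertices of $E$.
\end{itemize}
In each cluster $E$, reserve a set $E^*$ of size $\lceil\xi m/20\rceil$. Let $Y$ consist of the vertices of $B^*$ which see $A^*$. Let $X$ consist of the vertices of $A^*$ which see $B^*$ and which, for $(C,C')$ sampled from $\pi$, see $C^*$ with probability at least $1-\sqrt\zeta$. By $(*)$ and Markov's inequality, $|B^*\setminus Y|\le\zeta m$ and $|A^*\setminus X|\le2\sqrt\zeta m$.

At the start of its round, each piece $P$ is assigned a pair $(C,C')$ in the support of $\pi$. If $P$ is special, we insist that the host of the seed from which it hangs sees $C^*$. That host lies in $X$, so the permitted pairs always have $\pi$-measure at least $1-\sqrt\zeta$. The assignment adds $|P\cap T_2|$ to the \emph{load} $\ell(C)$ and $|P\cap T_1|$ to $\ell(C')$. All loads start at zero.

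\begin{claim}
We can choose the pairs so that all loads stay at most $(1-\xi/4)m$.
\end{claim}
\begin{proof}
Put $\pi_P(E)=|P\cap T_2|\pi(C=E)+|P\cap T_1|\pi(C'=E)$ and $\tau=1/(\sqrt\beta k)$. Consider
\[
\Phi=\sum_E\exp\Big(\tau\ell(E)-(1+\xi/20)\tau\sum_P\pi_P(E)\Big),
\]
where $P$ ranges over the pieces assigned so far. Suppose that the pair for the next piece $P$ is sampled from $\pi$, conditioned on being permitted. The increase $g$ in $\ell(E)$ has $0\le\tau g\le\sqrt\beta$, and so
\[
\Exp e^{\tau g}\le1+\frac{1+\sqrt\beta}{1-\sqrt\zeta}\,\tau\pi_P(E)\le e^{(1+\xi/20)\tau\pi_P(E)}.
\]
Thus some permitted pair does not increase $\Phi$. Always choosing such a pair keeps $\Phi\le M_0$, which gives
\[
\ell(E)\le\frac{1+\xi/20}{1+\xi/2}\,m+\sqrt\beta k\log M_0\le(1-\xi/4)m.\qedhere
\]
\end{proof}

Suppose that $P$ is assigned $(C,C')$. Let $Z_2$ and $Z_1$ be the sets of vertices of $C\setminus C^*$ and $C'\setminus(C')^*$ respectively which are untouched at the start of the round. We give the vertices of $P\setminus W^*$ the following targets.
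\begin{itemize}
\item Gates in $T_1$: the vertices of $A^*$ which see $Z_2$.
\item Gates in $T_2$: the vertices of $C^*$ which see $Z_1$.
\item Other vertices in $T_1$: the vertices of $Z_1$ which see $Z_2$.
\item Other vertices in $T_2$: the vertices of $Z_2$ which see both $Z_1$ and $A^*$.
\end{itemize}
Under this rule, at most $\ell(E)+\beta k$ vertices of $E\setminus E^*$ are touched. So the claim gives $|Z_1|,|Z_2|\ge\xi m/20$.

Every target, including $X$ and $Y$, was defined as a subset of one of $A^*,B^*,C^*,Z_1,Z_2$. Call that set its \emph{base}. By $(*)$ and the bounds on $X$ and $Y$, a target omits at most $2\sqrt\zeta m$ vertices of its base. At most $2\beta k$ vertices of a base are touched at any time in the round. This follows from (P1) for the reserved sets, which only host gates and vertices of $W^*$, and from (W1) for $Z_1,Z_2$.

Finally, every vertex making a request sees the base of the relevant target. For a request within $W^*$, or for a gate in $T_1$, this holds by the definitions of $X$ and $Y$. For a gate in $T_2$ it holds by (P3), since the pair is permitted. For the other vertices of $P\setminus W^*$ it holds by the list above. For a vertex of $W^*$ whose parent is outside $W^*$, properties (P2) and (P3) show that the base is $A^*$ and that the parent falls under the last item of the list. Thus every request has at least $\kappa m-2\sqrt\zeta m-2\beta k\ge\beta k$ candidates.
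\end{proof}

This completes the proof of Theorem~\ref{thm:cases}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to combine Theorems~\ref{thm:structure} and~\ref{thm:cases}, and to deal with bounded $d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $c\le1/2$ and $|T|\ge2$. By Theorem~\ref{thm:ES} we may also assume that $p<1$, so that $p\ge K\Delta/d$. Put $k=\lfloor(1-c)d\rfloor$, and note that $(1+c)k\le d\le4k$. By attaching a path to a leaf, extend $T$ to a $k$-vertex tree $T'$ with $\Delta(T')\le2\Delta$. We have $p\ge(K/8)(2\Delta)/k$.

Let $\xi$ be given by Theorem~\ref{thm:structure} for $\eps=c$, and take $K\ge1$ at least eight times the constant in Theorem~\ref{thm:cases}. Fix $\nu>0$. By these two theorems, there is a $k_0=k_0(c,\nu)$ such that, if $k\ge k_0$, then $G_p$ contains $T'$ with probability at least $1-\nu$.

Suppose that $k<k_0$, so that $p\ge1/4k_0$. After deleting fewer than $cdn/2$ edges from $G$, the average degree is still at least $k$. Repeated use of Theorem~\ref{thm:ES} therefore gives at least $cdn/2k\ge cn/2$ edge-disjoint copies of $T'$ in $G$. These appear in $G_p$ independently, each with probability at least $(4k_0)^{-k_0}$. For $n$ large in terms of $c$ and $\nu$, one of them appears with probability at least $1-\nu$. As $\nu$ was arbitrary, the theorem follows.
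\end{proof}

\end{document}
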